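\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha'}
\newcommand{\hs}{\hat s}
\newcommand{\htt}{\hat t}
\newcommand{\hu}{\hat u}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\Large\bf Disk and projective plane two-point amplitudes of arbitrary moduli\\[2pt]
and the twisted K\"ahler metric of the Type IIB orientifold\\[2pt] on $T^6/(\Z_2\times \Z_2)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that in any $N=(2,2)$ compactification the two-point amplitude of Neveu-Schwarz--Neveu-Schwarz moduli on the disk or projective plane is a kinematic factor times a Mellin transform of one correlator of chiral primaries. For complex structure moduli this gives general formulae for the mass, the kinetic term and the four-derivative term at relative order $g_s$. We then compute, exactly in $\al$, the amplitudes of the 48 twisted moduli of the Type IIB orientifold on $T^6/(\Z_2\times\Z_2)$, for arbitrary torus moduli, brane positions and Wilson lines. In contrast with the untwisted sector, the kinetic terms are corrected. We obtain the whole matrix of corrections in closed form, as a sum of Epstein zeta values. It contains a term logarithmic in the volume.
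\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The low energy effective action (LEEA) of a string vacuum is a double series, in $\al$ and in the string coupling $g_s$. In an orientifold the first correction to the sphere comes from the disk $D_2$ and the real projective plane $RP_2$. These surfaces enter one power of $g_s$ before the one-loop diagrams that are usually taken as the leading quantum correction to the K\"ahler potential \cite{BHK}. Two-point amplitudes decide whether they correct the kinetic terms of the moduli.

In flat space these amplitudes are known on the disk \cite{GM,HK} and on $RP_2$ \cite{Garousi}, where the three-point function is now also available \cite{BS}. For the untwisted moduli of a torus the disk was treated in \cite{LMRS}. Aldi and Firrotta \cite{AF} added $RP_2$ for the orientifold on $T^6/(\Z_2\times\Z_2)$. They found no correction to the K\"ahler potential of the six untwisted moduli, and they matched the $\al^2$ terms to (curvature)$^2$ couplings up to constant factors. They left the other 48 moduli, the twisted ones, as an open problem.

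The closest earlier work on twisted moduli is by Lawrence and Sever \cite{LS}. They computed two-point functions of $\Z_N$ twist fields on both surfaces. For Type I on $T^6/\Z_3$ they expressed the order $g_s$ kinetic term of the symmetric combination of blow-up modes as an integral. They could evaluate it only numerically, in the large volume limit, where it is non-zero. For smooth Calabi-Yau orientifolds, string loops have recently been approached in a large volume expansion \cite{Kim}.

This paper contains two results.
\begin{itemize}
\item Equations \eqref{AD} and \eqref{ARP} give the two-point amplitudes of arbitrary moduli in an arbitrary compact $N=(2,2)$ theory. All the moduli amplitudes of \cite{AF} are special cases. For complex structure moduli, equation \eqref{general} gives the terms with zero, two and four derivatives, including their normalisation.
\item Equations \eqref{exact}, \eqref{mass} and \eqref{main} give the amplitudes, masses and kinetic terms of all twisted moduli on $T^6/(\Z_2\times\Z_2)$. To our knowledge, \eqref{main} is the first analytic evaluation of the $D_2$ and $RP_2$ correction to the metric of twisted moduli. It holds at finite volume and for every pair of fixed points.
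\end{itemize}

Several tools are borrowed. The use of $U(1)$ charge conservation to remove supercurrent terms is familiar from four-point amplitudes on the sphere \cite{DKL}. The twist field operator products and conformal blocks are those of \cite{DFMS,Zam}; for two twist fields on a disk see also \cite{LS,EIR}. The cancellation of oscillators in Section \ref{sec4} has an analogue on the sphere for $T^4/\Z_2$ \cite{LSWY}. The mechanism behind the masses is that of \cite{DM,Douglas}.

Section \ref{sec2} derives the general amplitudes and their $\al$ expansion. Section \ref{sec3} describes the orientifold, the twisted vertex operators and their two-point functions. Section \ref{sec4} computes the twisted amplitudes. Section \ref{sec5} discusses the LEEA and compares three of its coefficients with D-brane actions and supergravity. Section \ref{sec6} concludes. Kinematics and lattice sums are collected in the Appendix.

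\section{Scattering amplitudes of moduli from $D_P$-branes and $\Omega_P$-planes}\label{sec2}

Let the internal theory be a unitary $N=(2,2)$ superconformal field theory with $c=9$ and discrete spectrum. We assume that the boundary and crosscap conditions preserve the $N=1$ supercurrent $G$ and identify the left and right $U(1)$ currents. This is the case in Type IIB orientifolds. Type IIA follows by reversing the sign of the right-moving current.

A modulus corresponds to a field $\cO$ of weights $(\frac12,\frac12)$ that is chiral or antichiral primary on each side. Its two $U(1)$ charges are $\pm1$. They are equal for a complex structure modulus ($U$-type) and opposite for a K\"ahler modulus ($T$-type). We normalise $\cO_i(z)\bar\cO_j(0)\sim\delta_{ij}/|z|^2$. Up to constant phases, the left-moving part of the vertex operator in pictures $-1$ and $0$ is
\begin{equation}\label{vertex}
\mathcal V_{(-1)}=e^{-\phi}\,\cO\,e^{ikX},\qquad
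\mathcal V_{(0)}=\Big(G_{-1/2}\cO+\sqrt{\al/2}\;k\!\cdot\!\psi\,\cO\Big)e^{ikX},
\end{equation}
and likewise on the right. We use the variables
\begin{equation}
\hs=\al s,\qquad \htt=\al t/4,\qquad \hu=\al u/4,\qquad \hs+\htt+\hu=0 ,
\end{equation}
defined in Appendix \ref{kin}. As in \cite{LMRS,AF}, $s$ and $t$ are independent, and integrals are defined by analytic continuation in them. Total derivatives then drop out, and the amplitude does not depend on the distribution of pictures.

The doubling trick, applied to the free fields and the currents, turns the two closed strings into four insertions at
\[
(w_1,w_2,w_3,w_4)=(z_1,z_1^*,z_2,z_2^*),
\]
where $z^*=\bar z$ on $D_2$ and $z^*=-1/\bar z$ on $RP_2$. They carry momenta $(p_1,\dots,p_4)=(k_1,\R k_1,k_2,\R k_2)$, with $\R$ the reflection matrix, and charges $e_i=\pm1$. Their cross ratio is
\begin{equation}\label{cross}
x=\frac{w_{13}w_{24}}{w_{14}w_{23}},\qquad w_{12}w_{34}=-(1-x)\,w_{14}w_{23}.
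\end{equation}
On the disk $0<x<1$. On the projective plane $x=-r$ with $r>0$. The only internal data that we shall need are
\begin{equation}
F(x)=|z_{12}|^2\langle\cO_1\cO_2\rangle_{D_2},\qquad
\hat F(r)=|z_{12}|^2\langle\cO_1\cO_2\rangle_{RP_2}.
\end{equation}
The disk correlator is summed over all branes. For a conjugate pair of moduli, $F(0)=\tau_D$ and $\hat F(0)=\tau_\Omega$ are proportional to the total tensions of the branes and of the planes. We fix the common constant in Section \ref{expansion}.

\subsection{$\cA_{D_2}(\cO_1,\cO_2)$}

Two insertions, say $i$ and $j$, must be in picture $0$. Call the other two $k$ and $l$. A term with a single external fermion vanishes, so two terms remain. In the first, both $i$ and $j$ supply $k\cdot\psi$, and the internal charge is $e=\sum e_n$. In the second, both supply $G_{-1/2}$. Since $G_{-1/2}$ maps a chiral or antichiral primary of charge $\pm1$ to a neutral field, the internal charge is $e-e_i-e_j$. A term can contribute only if its internal charge is zero. There are three cases.
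\begin{itemize}
\item If $e=\pm4$, both terms vanish.
\item If $e=\pm2$, choose $e_i=-e_j$. Again both terms vanish.
\item If $e=0$, choose $e_i=e_j$. Only the first term survives.
\end{itemize}
Hence, in every compactification,
\begin{equation}\label{zero}
\boxed{\cA(U,U)=\cA(T,U)=\cA(T,\bar U)=0}
\end{equation}
and the same holds for the conjugate amplitudes.

For $e=0$ the superghosts and external fermions give, up to a common constant,
\[
\mathrm{sgn}(klij)\,\frac{\al\,p_i\cdot p_j}{w_{kl}w_{ij}} .
\]
The sign comes from restoring the order $1234$ of the internal fields, which have odd fermion number on each side. The pair $(ij)$ is $(34)$ for $(U,\bar U)$, $(23)$ for $(T,\bar T)$ and $(24)$ for $(T,T)$. The products $\al p_i\cdot p_j$ are $-2\hs$, $-2\hu$ and $-2\htt$ respectively. By \eqref{cross}, the factor equals $2\cP(x)/(w_{14}w_{23})$, where
\begin{equation}\label{P}
\cP_{U\bar U}=\frac{\hs}{1-x},\qquad \cP_{T\bar T}=-\hu,\qquad \cP_{TT}=\frac{\htt}{x}.
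\end{equation}

Now fix $z_1=i$ and $z_2=iy$ with $0<y<1$. Then $x=(1-y)^2/(1+y)^2$ and $w_{14}w_{23}=(1+y)^2$. The ghost measure is $4(1-y^2)dy=(w_{14}w_{23})^2|dx|$. The Koba-Nielsen factor is $x^{-\htt}(1-x)^{-\hs}$, and the internal correlator is $F/(x\,w_{14}w_{23})$. The powers of $w_{14}w_{23}$ cancel, and we obtain
\begin{equation}\label{AD}
\boxed{\cA_{D_2}=\int_0^1dx\;x^{-\htt-1}(1-x)^{-\hs}\,\cP(x)\,F(x)}\,.
\end{equation}

\subsection{$\cA_{RP_2}(\cO_1,\cO_2)$}

The charge argument and the algebra leading to \eqref{P} are unchanged, so \eqref{zero} holds here as well. The Jacobians of the two right-moving free fields of weight $\frac12$ turn $w_{14}w_{23}$ into a constant times $|1+z_1\bar z_2|^2$. Fix $z_1=0$ and $|z_2|^2=r$. The measure is then proportional to $dr$, the Koba-Nielsen factor is $r^{-\htt}(1+r)^{-\hs}$, and the internal correlator is $\hat F/r$. The region $r<1$ covers the moduli space once. The region $r>1$ gives the same amplitude with the second state replaced by its $\Omega$ image. Their sum is
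\begin{equation}\label{ARP}
\boxed{\cA_{RP_2}=\int_0^\infty dr\;r^{-\htt-1}(1+r)^{-\hs}\,\cP(-r)\,\hat F(r)}\,.
\end{equation}
For $U$-type moduli that survive the projection, moving $\cO_2$ to its antipodal point gives the crosscap constraint
\begin{equation}\label{cc}
\hat F(r)=r\,\hat F(1/r).
\end{equation}

As a first application, take the untwisted moduli of $T^2_1\times T^2_2\times T^2_3$. The fields $\cO$ are $i$ times the fermion bilinears of \cite{AF}. Let $\rho_I=+1$ or $-1$ for Neumann or Dirichlet conditions on $T^2_I$. For unit tension, Wick's theorem gives the functions $F$ below, with $\hat F(r)=F(-r)$.
\begin{equation}\label{table}
\begin{array}{c|c|c}
 & F(x) & W\\ \hline
(U^I,\bar U^J) & \delta_{IJ}(1-x) & -\delta_{IJ}\,\hs^2\\[2pt]
(T^I,\bar T^J) & \delta_{IJ}+\rho_I\rho_J\,x/(1-x) & \hu\,(\delta_{IJ}\hs+\rho_I\rho_J\htt)\\[2pt]
(T^I,T^J) & -\delta_{IJ}\,x+\rho_I\rho_J\,x/(1-x) & \htt\,(\delta_{IJ}\hs+\rho_I\rho_J\hu)
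\end{array}
\end{equation}
The integrals are Beta functions:
\begin{equation}
\cA_{D_2}=W\,\frac{\Gamma(-\hs)\Gamma(-\htt)}{\Gamma(1-\hs-\htt)},\qquad
\cA_{RP_2}=-W\,\frac{\Gamma(-\htt)\Gamma(-\hu)}{\Gamma(1-\htt-\hu)} .
\end{equation}
Together with \eqref{zero}, these are the moduli amplitudes of \cite{AF}, up to the prefactors of their vertex operators and the normalisation of each surface.

\subsection{Normalisation and $\al$ expansion}\label{expansion}

From now on we consider a pair $(U_i,\bar U_j)$, so $F$ and $\hat F$ are matrices. Write the inverse propagator of the canonically normalised moduli as $s+\Pi$. Then
\begin{equation}\label{Pi}
\Pi=\frac1{2\al}\Big[\cA_{D_2}(s,t)+\cA_{D_2}(s,u)+\cA_{RP_2}(s,t)\Big].
\end{equation}
The second disk term is the $\Omega$ image. On $\Omega$-even states the $t$ and $u$ channels describe the same exchange, which explains the factor $\frac12$.

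The massless closed string pole of a source is $-\tau s/\htt$. It involves only the identity of the internal theory, so it can be matched to supergravity. A source with harmonic function $H$ produces
\[
e^{-2\Phi}\sqrt{-g}\,g^{MN}=\mathrm{diag}(H\eta^{\mu\nu},\delta^{ij}).
\]
A scalar propagating in this field has $\Pi=s(H-1)$. In momentum space $H-1=2\kappa_4^2\cE/(-t)$, where $\cE$ is the energy density of the source. Therefore
\begin{equation}\label{tau}
\tau=\tfrac12\,\al\kappa_4^2\,\cE .
\end{equation}
We assume tadpole cancellation, $\hat F(0)=-F(0)$.

Next we need the behaviour of $F$ at the ends of the interval. As $x\to0$, a bulk field of weights $(h,h)$ contributes $x^h$, and only the identity has $h=0$. As $x\to1$, a boundary field of weight $h$ contributes $(1-x)^{h-1}$. This field has charge $\pm2$, so the unitarity bound \cite{LVW} gives $h\ge1$. Thus $F(1)$ is finite. It is the Gram matrix of the projections of the $\cO_i$ on boundary chiral primaries of charge two, and so it is positive semi-definite. Define
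\begin{equation}\label{Fr}
F_*(x)=F(x)-(1-x)F(0)-xF(1),\qquad \hat F_*(r)=\hat F(r)-(1+r)\hat F(0).
\end{equation}
Since the spectrum is discrete, $F_*$ vanishes as a positive power at $x=0$ and at $x=1$. The ratio $\hat F_*/(1+r)$ vanishes as a positive power at $r=0$. By \eqref{cc} it is invariant under $r\to1/r$, so it does the same at $r=\infty$.

Inserting \eqref{Fr} into \eqref{Pi} gives
\begin{equation}\label{split}
\begin{aligned}
\frac{2\Pi}{s}={}&F(0)\big[B(-\htt,1-\hs)+B(-\hu,1-\hs)-B(-\htt,-\hu)\big]
+F(1)\big[B(1-\htt,-\hs)+B(1-\hu,-\hs)\big]\\
&+\int_0^1\frac{dx\,F_*}{x(1-x)}\,(x^{-\htt}+x^{-\hu})(1-x)^{-\hs}
+\int_0^\infty\frac{dr\,\hat F_*}{r(1+r)}\,r^{-\htt}(1+r)^{-\hs}.
\end{aligned}
\end{equation}
Both integrals are holomorphic near $\hs=\htt=0$. Up to holomorphic terms of second order,
\[
B(-\htt,1-\hs)=-\frac1\htt+\zeta(2)\hs,\qquad
B(1-\htt,-\hs)=-\frac1\hs+\zeta(2)\htt,\qquad
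B(-\htt,-\hu)=-\frac1\htt-\frac1\hu-\zeta(2)\hs .
\]
The poles in $\htt$ and $\hu$ cancel, and the pole in $\hs$ is cancelled by the overall factor $s$. So $\Pi$ is holomorphic at the origin, and its expansion does not depend on how $s$ and $t$ tend to zero. In the last integral the term with $\log r$ vanishes by the symmetry $r\to1/r$. We find
\begin{equation}\label{general}
\boxed{
\begin{aligned}
\Pi&=-m^2+s\,\delta G+\al s^2\beta+O(k^6),\qquad\qquad \al m^2=F(1),\\[2pt]
\delta G&=\int_0^1\frac{dx\,F_*(x)}{x(1-x)}+\frac12\int_0^\infty\frac{dr\,\hat F_*(r)}{r(1+r)},\\[2pt]
\beta&=\frac{\zeta(2)}2\big(3F(0)-F(1)\big)+\int_0^1\frac{dx\,F_*(x)}{x(1-x)}\log\frac{\sqrt x}{1-x}
-\frac12\int_0^\infty\frac{dr\,\hat F_*(r)}{r(1+r)}\log(1+r).
\end{aligned}}
\end{equation}
The correction $\delta G$ to the kinetic term measures how far the correlators are from being linear in the cross ratio. For the untwisted $U^I$ they are exactly linear, by \eqref{table}. This explains the null result of \cite{AF} for these fields, and it suggests that the result is special to free fermions.

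\section{Type IIB orientifold on $T^6/(\Z_2\times\Z_2)$}\label{sec3}

We take the model of \cite{BL,AF}, with Hodge numbers $(h^{1,1},h^{2,1})=(3,51)$.\footnote{Conventions differ on whether this choice is said to have discrete torsion. What matters here is that the twisted moduli are complex structure moduli \cite{VW}.} Let $(I,J,K)$ be a cyclic permutation of $(1,2,3)$. The twist $\theta_I$ reflects $T^2_J\times T^2_K$. The torus $T^2_L$ has area $4\pi^2\al V_L$ and metric $V_LQ_L$, where
\begin{equation}
Q_L(n)=\frac{|n_1+U^Ln_2|^2}{\mathrm{Im}\,U^L},\qquad n\in\Z^2 .
\end{equation}

There are four stacks of branes, $a\in\{9,5_1,5_2,5_3\}$, and $D5_L$ wraps $T^2_L$. Each stack has 32 Chan-Paton labels on the covering torus. On each $T^2_L$ a label carries a vector $\xi\in\mathbb R^2/\Z^2$. This is a Wilson line for Neumann (N) conditions and a position for Dirichlet (D) conditions. We allow any values of the $\xi$ that are compatible with the projections.

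Let $g_s$ be the Type IIB coupling on the covering space, so that $2\kappa_{10}^2T_p=(2\pi\sqrt{\al})^{7-p}g_s$. Then \eqref{tau} gives
\begin{equation}\label{taua}
\tau_a=\frac{2g_s}{\pi^2V_a^\perp},\qquad V_9^\perp=1,\qquad V_{5_I}^\perp=V_JV_K .
\end{equation}
The $\Omega$-planes of type $a$ contribute $-\tau_a$.

\subsection{Twisted vertex operators}

The fixed points of $\theta_I$ are at $f/2$, with $f=(f_J,f_K)\in\{0,1\}^4$. Each supports a bosonic twist field $\sigma_f$ of weights $(\frac14,\frac14)$. Bosonise the complex fermion of $T^2_L$ as $e^{-iH_L}$. The twisted modulus $C^I_f$ is obtained by inserting in \eqref{vertex} the field
\begin{equation}
\cO^I_f=\sigma_f\;e^{-\frac i2(H_J+H_K)}(z)\;e^{-\frac i2(\bar H_J+\bar H_K)}(\bar z).
\end{equation}
It has weights $(\frac12,\frac12)$ and charges $(-1,-1)$, so it is of $U$-type.

The Chan-Paton matrices of the twists are traceless, and every element $\Omega\theta$ squares to the identity. Hence the boundary and crosscap states lie in the untwisted sector. It follows that $C^I$ mixes neither with untwisted moduli nor with the other twisted sectors. With \eqref{zero}, the only non-zero amplitudes are $\cA(C^I_f,\bar C^I_g)$. We fix $I$ from now on.

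\subsection{Two-point functions on $D_2$}

Let $q=e^{-\pi\ell}$, and let $\vartheta_2,\vartheta_3,\vartheta_4$ be the Jacobi constants with $\vartheta_3=\sum_kq^{k^2}$. We set $x=\lambda(\ell)=\vartheta_2^4/\vartheta_3^4$ and use the identities
\begin{equation}\label{lambda}
1-\lambda(\ell)=\lambda(1/\ell)=\frac{\vartheta_4^4}{\vartheta_3^4},\qquad
\frac{d\lambda}{d\ell}=-\pi\lambda(1-\lambda)\vartheta_3^4,\qquad \lambda=16q+O(q^2).
\end{equation}
We need two facts about $\Z_2$ twist fields \cite{DFMS,Zam}.
\begin{enumerate}
\item[(i)] The product $\sigma_f\sigma_g$ contains the current algebra primaries with any momentum $m$ and with winding $n\equiv f-g$ mod 2. A primary of weights $(h,\bar h)$ has a coefficient of modulus $16^{-(h+\bar h)/2}$. On each two-torus its phase is $1$ for pure winding and $(-1)^{m\cdot f}$ for pure momentum.
\item[(ii)] For four bosons, the chiral block of four twist fields with an intermediate primary of weight $h$ is $(16q)^h[x(1-x)]^{-1/2}\vartheta_3^{-4}$. It behaves as $x^{h-1/2}$ at small $x$.
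\end{enumerate}

The gluing condition identifies $\bar\partial X$ with $\pm\partial X$ at the image point. In each charge sector the disk correlator therefore obeys the Ward identities of the block (ii), which determine it up to a constant. This constant is the coefficient in (i) times the one-point function of the primary.

On a Neumann torus only pure windings $n$ have a one-point function. It is $e^{2\pi in\cdot\xi}$ times that of the identity, and $h=V_LQ_L(n)/4$. On a Dirichlet torus only pure momenta contribute, with the factor $e^{2\pi im\cdot\xi}$. Writing $m=(-n_2,n_1)$, their weight is $h=Q_L(n)/(4V_L)$. So we associate to each torus a number $v_L$ and a $4\times4$ matrix:
\begin{equation}\label{chi}
\begin{aligned}
\text{N:}&\quad v_L=V_L, &\chi_{fg}(n)&=e^{2\pi i\,n\cdot\xi}\ \text{ if } n\equiv f-g \text{ mod } 2,\ \text{ and } 0 \text{ otherwise};\\
\text{D:}&\quad v_L=1/V_L, &\chi_{fg}(n)&=\delta_{fg}\,e^{2\pi i\,n\wedge(\xi-f/2)} .
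\end{aligned}
\end{equation}
Here $n\wedge y=n_1y_2-n_2y_1$. On $(T^2_J,T^2_K)$ the stacks $9,5_I,5_J,5_K$ have the conditions NN, DD, ND, DN respectively. Let $\chi^a(n,n')$ be the $16\times16$ matrix $\chi(n)\otimes\chi(n')$, averaged over the 32 labels of the stack. Define
\begin{equation}
\Theta^a(\ell)=\sum_{n,n'\in\Z^2}\chi^a(n,n')\exp\Big[-\frac{\pi\ell}4\big(v_JQ_J(n)+v_KQ_K(n')\big)\Big].
\end{equation}

The factor $16^{-h}$ of (i) cancels the factor $16^h$ of (ii). The bosonic correlator of the stack is thus $\tau_a|z_{12}|^{-1}(1-x)^{-1/2}\vartheta_3^{-4}\Theta^a$.

For the fermions, both N and D conditions identify $\bar H_L$ with $H_L$ up to a constant, which drops out of a neutral correlator. Pairs of equal charge contribute $w_{ij}^{1/2}$, and pairs of opposite charge contribute $w_{ij}^{-1/2}$. By \eqref{cross} the product is $|z_{12}|^{-1}(1-x)^{1/2}$. Multiplying the two factors gives
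\begin{equation}\label{Ftw}
\boxed{F=\frac{\Theta(\ell)}{\vartheta_3^4},\qquad \Theta=\sum_a\tau_a\Theta^a,\qquad x=\lambda(\ell)}\,.
\end{equation}

\subsection{Two-point functions on $RP_2$}

A crosscap inserts $(-1)^N$ at oscillator level $N$. This replaces $x$ by $-r$ in the power series of each block, and $x^h$ by $r^h$. The value $x=-r$ corresponds to the nome $-q$, with $r=\lambda/(1-\lambda)$, and $\vartheta_3(-q)=\vartheta_4(q)$.

On a Neumann torus the crosscap couples with unit weight to even windings. On a Dirichlet torus the average over the four fixed points leaves even momenta with unit weight \cite{AS}. In both cases (i) forces $f=g$. Therefore
\begin{equation}\label{Fhtw}
\boxed{\hat F_{fg}=-\delta_{fg}\,\frac{\hat\Theta(\ell)}{\vartheta_4^4},\qquad
\hat\Theta=\sum_a\tau_a\hat\Theta^a,\qquad
\hat\Theta^a=\sum_{n,n'}e^{-\pi\ell\,(v_JQ_J(n)+v_KQ_K(n'))}}\,.
\end{equation}

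The constraint \eqref{cc} tests both the signs and the relative tensions. Poisson resummation and \eqref{taua} give
\begin{equation}\label{dual}
\tau_9\hat\Theta^9(\ell)=\ell^{-2}\tau_{5_I}\hat\Theta^{5_I}(1/\ell),\qquad
\tau_{5_J}\hat\Theta^{5_J}(\ell)=\ell^{-2}\tau_{5_K}\hat\Theta^{5_K}(1/\ell).
\end{equation}
So $\hat\Theta(1/\ell)=\ell^2\hat\Theta(\ell)$. Since $\vartheta_4^4(1/\ell)=\ell^2\vartheta_2^4(\ell)$ and $r=\vartheta_2^4/\vartheta_4^4$, this is exactly \eqref{cc}. Note that it holds only for pairs of planes. For a twisted modulus, the $u$ channel of the $\Omega_9$-plane is the $t$ channel of the $\Omega_{5_I}$-planes.

\section{Scattering amplitudes of the closed twisted moduli}\label{sec4}

\subsection{$\cA(C^I_f,\bar C^I_g)$ to all orders in $\al$}

By \eqref{lambda}, the two measures are
\[
\frac{dx}{x(1-x)}=-\pi\vartheta_3^4\,d\ell,\qquad \frac{dr}{r(1+r)}=-\pi\vartheta_4^4\,d\ell .
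\]
They cancel the oscillator factors in \eqref{Ftw} and \eqref{Fhtw}. Also $r^{-\htt}(1+r)^{-\hs}=\lambda^{-\htt}(1-\lambda)^{-\hu}$. Equation \eqref{Pi} becomes
\begin{equation}\label{exact}
\boxed{\Pi_{fg}=\frac{\pi s}2\int_0^\infty d\ell\,\Big[\big(\lambda^{-\htt}+\lambda^{-\hu}\big)(1-\lambda)^{-\hs}\,\Theta_{fg}(\ell)
-\delta_{fg}\,\lambda^{-\htt}(1-\lambda)^{-\hu}\,\hat\Theta(\ell)\Big]}\,,
\end{equation}
where each of the three terms is continued from its own domain of convergence. The first two come from $D_2$ and the third from $RP_2$.

\subsection{Terms without derivatives}

Each entry of $\chi^a$ is a finite linear combination of characters of $\Z^4$. Let $\langle\chi^a\rangle$ be the coefficient of the trivial character. For one label on one torus, \eqref{chi} gives
\[
\text{N:}\quad\langle\chi_{fg}\rangle=\tfrac14(-1)^{2\xi\cdot(f-g)}\ \text{ if } 2\xi\in\Z^2,\qquad\qquad
\text{D:}\quad\langle\chi_{fg}\rangle=\delta_{fg}\ \text{ if } \xi\equiv f/2,
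\]
and zero otherwise. As $\ell\to0$, Poisson resummation gives $\ell^2\Theta^a\to16\langle\chi^a\rangle/(v_Jv_K)$, while $\ell^2\vartheta_3^4\to1$. Hence $\al m^2=F(1)$ is
\begin{equation}\label{mass}
\boxed{\al m^2=\sum_a\frac{16\,\tau_a}{v_Jv_K}\,\langle\chi^a\rangle}\,.
\end{equation}

\subsection{Terms with two derivatives}

Cut the first integral for $\delta G$ in \eqref{general} at $x=\epsilon$ and $x=1-\epsilon$. Up to errors that vanish with $\epsilon$, this is the range $1/\Lambda<\ell<\Lambda$ with $\pi\Lambda=\log(16/\epsilon)$. The linear terms subtracted in \eqref{Fr} contribute $(F(0)+F(1))\log\epsilon$. Let $Z[\Theta]$ be the Epstein zeta value defined in Appendix \ref{eps}. By \eqref{cut},
\begin{equation}
\begin{aligned}
\int_0^1\frac{dx\,F_*}{x(1-x)}&=\lim_{\epsilon\to0}\Big[\pi\int_{1/\Lambda}^\Lambda\Theta\,d\ell+\big(F(0)+F(1)\big)\log\epsilon\Big]\\
&=Z[\Theta]+\big(F(0)+F(1)\big)\log16 .
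\end{aligned}
\end{equation}
On $RP_2$ the range $\epsilon<r<1/\epsilon$ corresponds to the same range of $\ell$. Using \eqref{dual}, we get in the same way
\begin{equation}
\int_0^\infty\frac{dr\,\hat F_*}{r(1+r)}=-Z[\hat\Theta]+2\hat F(0)\log16 .
\end{equation}
The tadpole condition removes $F(0)+\hat F(0)$, and leaves
\[
\delta G=Z[\Theta]-\tfrac12Z[\hat\Theta]+\al m^2\log16 .
\]

To make this explicit, introduce the saxions of the four-dimensional theory,
\begin{equation}
\cS=\frac{V_1V_2V_3}{g_s},\qquad \cT_L=\frac{V_L}{g_s},
\end{equation}
and the function
\begin{equation}\label{Zdef}
\cZ_\chi(A,B)=\sum_{(n,n')\neq0}\frac{\chi(n,n')}{\big[A\,Q_J(n)+B\,Q_K(n')\big]^{z}}\ \Bigg|_{z=1},
\end{equation}
defined by continuation in $z$. It is homogeneous of degree $-1$ in $(A,B)$, so the factor $g_s/V_a^\perp$ in $\tau_a$ can be moved into its arguments. These become $(v_J,v_K)V_a^\perp/g_s$, which for $a=9,5_I,5_J,5_K$ equals
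\[
(\cT_J,\cT_K),\qquad(\cT_K,\cT_J),\qquad(\cS,\cT_I),\qquad(\cT_I,\cS).
\]
We write $\cZ$ for the case $\chi=1$. It is symmetric in $A$ and $B$ by \eqref{sym}, so the four crosscap terms are equal in pairs. The result is
\begin{equation}\label{main}
\boxed{
\begin{aligned}
\delta G={}&\frac8{\pi^2}\Big[\cZ_{\chi^9}(\cT_J,\cT_K)+\cZ_{\chi^{5_I}}(\cT_K,\cT_J)+\cZ_{\chi^{5_J}}(\cS,\cT_I)+\cZ_{\chi^{5_K}}(\cT_I,\cS)\Big]\\
&-\frac2{\pi^2}\Big[\cZ(\cT_J,\cT_K)+\cZ(\cS,\cT_I)\Big]\mathbf 1_{16}+\al m^2\log16 .
\end{aligned}}
\end{equation}
No expansion in $\al$ or in the volume has been made in this coefficient. The four-derivative coefficient $\beta$ follows by inserting \eqref{Ftw} and \eqref{Fhtw} into the convergent integrals of \eqref{general}.

\section{Order $g_s$ terms in the LEEA}\label{sec5}

In the field basis defined by the vertex operators, the quadratic Lagrangian of the twisted moduli is
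\begin{equation}
\mathcal L=-\sum_I\Big[(\delta_{fg}+\delta G^I_{fg})\,\partial_\mu C^I_f\,\partial^\mu\bar C^I_g+(m^2)^I_{fg}\,C^I_f\bar C^I_g\Big]+\dots
\end{equation}
Restricted to the massless moduli, $\delta G$ is homogeneous of degree $-1$ in $(\cS,\cT_L)$. It is thus one power of $g_s$ larger than a one-loop correction.

\subsection{The point with gauge group $USp(16)^4$}

Set all $\xi$ to zero. On $\mathbb C^4$, let $M$ be the matrix with all entries equal to one, and let $P$ be the projector on the fixed point at the origin. Equation \eqref{mass} reads
\begin{equation}
\al m^2=\frac{2g_s}{\pi^2}\Big[\frac{M\otimes M}{V_JV_K}+16\,P\otimes P+\frac{4\,M\otimes P}{V_IV_J}+\frac{4\,P\otimes M}{V_IV_K}\Big].
\end{equation}
This is a sum of four positive matrices of rank one with independent images, so it has rank four. Summing over $I$, twelve twisted moduli become massive and 36 stay massless at this order. Twelve is also the number of singlets in the three antisymmetric tensors of each gauge factor \cite{BL}. This is what one expects from a superpotential linear in $C$ and in the open string fields \cite{Douglas}.

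The correction $\delta G$ does not vanish on the massless moduli. Take $U^J=U^K=i$ and $V_J=V_K=1$, so that $\cT_J=\cT_K=1/g_s$ and $\cS=\cT_I=V_I/g_s$. Let $b=(e_{10}-e_{01})/\sqrt2\in\mathbb C^4$, where $e_f$ is the basis vector of the fixed point $f$. Then $Mb=Pb=0$, so $b\otimes b$ is massless. It is the only vector that is odd under the exchange of the two axes of each torus, so it is an eigenvector of $\delta G$.

For both N and D, the number $b^T\chi(n)\,b$ equals $1$ if $n_1,n_2$ are both even, $-1$ if both are odd, and $0$ otherwise. Substituting $n=(k_1+k_2,k_1-k_2)$ gives $Q(n)=2k^2$, with sign $(-1)^{k^2}$. The sums \eqref{jacobi} then give $\cZ_\chi(A,A)=-2\log2/A$ and $\cZ(A,A)=-8\log2/A$. The eigenvalue is
\begin{equation}
\boxed{\delta G\big|_{b\otimes b}=-\frac{16\log2}{\pi^2}\;g_s\Big(1+\frac1{V_I}\Big)}\,.
\end{equation}

\subsection{Large volume}

Scale all $V_L$ to infinity at the same rate, keeping the $U^L$ and $\xi$ fixed. Then $\cS/\cT_I=V_JV_K$ is large, while the ratios of the $\cT_L$ stay fixed. Let $N_f$ be the number of $D5_J$ labels located at $f_K/2$ on $T^2_K$, plus the number of $D5_K$ labels located at $f_J/2$ on $T^2_J$. Applying \eqref{log} to the three terms of \eqref{main} that contain $\cS$ gives
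\begin{equation}\label{large}
\boxed{\big(\delta G-\al m^2\log16\big)_{fg}=\delta_{fg}\,\frac{N_f-8}{4\pi\,\cT_I}\,\log\frac{\cS}{\cT_I}+O(1/\cT_I)}\,.
\end{equation}

The Fourier transform on $f\in\{0,1\}^2$ exchanges the two matrices in \eqref{chi}, up to a relabelling of $n$ and $\xi$. So the same formula holds for $\cS\ll\cT_I$, with $\cS\leftrightarrow\cT_I$ and with $f$ labelling the fixed points of the T-dual torus. This is the large volume regime of the D3/D7 description. There $\cS$ is the inverse string coupling, and $N_f$ counts the D7 labels that contain the fixed curve. In that frame the correction is of order $g_s$ times the logarithm of the volume, unless $N_f=8$. It does not decay as the volume grows.

\subsection{Comparison with D-brane actions and supergravity}

The normalisation \eqref{tau} came from the massless closed string pole alone. The following three comparisons test it, together with other parts of the calculation.

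\paragraph{Mass.} Place $N$ labels of $D5_I$ at a fixed point. Their contribution to \eqref{mass} is $m^2=Ng_s/(\pi^2\al)$. In geometric terms each label is a fractional brane, that is, a D7-brane wrapped on the vanishing cycle with half a unit of $B$-field. If the cycle is blown up with periods $j$, in units of $4\pi^2\al$, its tension is
\[
T_5\sqrt{\tfrac14+j^2}=T_5\big(\tfrac12+j^2+\dots\big).
\]
The harmonic form with unit period has squared norm $\frac12$. So the kinetic term is $-\frac12\mu(\partial j)^2$ with $\mu=(4\pi^2\al)^2/(4\kappa_{10}^2)$. The remaining projections rescale the potential and the kinetic term equally. We obtain $m^2=2NT_5/\mu=Ng_s/(\pi^2\al)$, in agreement with \eqref{mass}.

\paragraph{Two derivatives.} Four $\Omega_{5_J}$-planes, each of charge $-2$, lie over every fixed point of $T^2_K$. Average their field over $T^2_I$, and evaluate it at one string length from the fixed point. The logarithmic term is
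\[
H-1=-8\,\frac{g_s}{V_I}\,\frac{1}{2\pi}\log\sqrt{V_K}.
\]
The $\Omega_{5_K}$-planes give the same expression with $V_J$. The sum is $-8\log(V_JV_K)/(4\pi\cT_I)$, which is the crosscap term of \eqref{large}. This tests the relative weight of $RP_2$ in \eqref{Pi}.

\paragraph{Four derivatives.} For an untwisted $U^I$, the disk part of \eqref{split} contains
\[
\tau\zeta(2)\al s^2=\frac{\pi^2}{12}\,\al^2\kappa_4^2\,\cE\,s^2 .
\]
The tangential part of the (curvature)$^2$ Lagrangian of a D-brane is \cite{BBG}
\[
\frac{\pi^2\al^2}{48}\,\cE\,\big(R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}-2R_{\alpha\beta}R^{\alpha\beta}\big).
\]
For a traceless fluctuation $h_{mn}$ of a wrapped torus this equals $\pi^2\al^2\cE\,(\Box h_{mn})^2/96$ after integration by parts. The bulk kinetic term is $-(\partial h_{mn})^2/(8\kappa_4^2)$. The ratio of the two coefficients reproduces the string result, including the numerical factor.

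\section{Conclusion}\label{sec6}

On the disk and projective plane, the two-point amplitude of moduli in any $N=(2,2)$ compactification depends on a single correlator of chiral primaries. For complex structure moduli, the mass is the boundary value of this correlator. The correction to the kinetic term is the integral of its non-linear part. On $T^6/(\Z_2\times\Z_2)$ this part vanishes for the untwisted moduli and does not vanish for the twisted ones. The absence of order $g_s$ corrections found in \cite{AF} therefore does not extend to the twisted sector, where the correction is \eqref{main}.

Three limits on these statements should be kept in mind. First, for space-filling sources we read the LEEA from the Taylor coefficients of the amplitude continued in $s$ and $t$. This is the usual prescription \cite{LMRS,AF}, and Section \ref{expansion} shows that the coefficients are unambiguous. Second, $\delta G$ refers to the fields defined by the vertex operators. A two-point function cannot tell whether the $\mathcal N=1$ chiral coordinates need a further redefinition at order $g_s$, as happens at one loop \cite{HKang}. Third, we have worked to quadratic order in the twisted moduli. Amplitudes with more external states are needed to go beyond the last two limits.

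\appendix
\section{Kinematics and lattice sums}

\subsection{Kinematics}\label{kin}

The reflection matrix $\R$ is $+1$ along Neumann directions and $-1$ along Dirichlet directions. For massless $k_1,k_2$, momentum conservation reads $k_1+\R k_1+k_2+\R k_2=0$. As in \cite{AF} we set
\begin{equation}
s=-\tfrac12\,k_1\cdot\R k_1,\qquad t=-2\,k_1\cdot k_2,\qquad u=-2\,k_1\cdot\R k_2,\qquad 4s+t+u=0 .
\end{equation}
The variables $s$ and $t$ are independent for on-shell states when the source has at least two transverse directions. For a general internal theory this is achieved by making two of the four flat directions Dirichlet. The moduli $C^I$ also propagate on $T^2_I$. For them one can instead add momentum on $T^2_I$ for the sources $5_J,5_K$, or winding for the sources $9,5_I$. By \eqref{dual}, each of these two pairs satisfies \eqref{cc} separately. In all cases the functions $F$ and $\hat F$ of each source are the ones used in the text.

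\subsection{Epstein zeta values}\label{eps}

Let $\Theta(\ell)=\sum_\nu\chi(\nu)e^{-\pi\ell h(\nu)}$, where $h$ is a positive quadratic form on $\Z^4$ and $\chi$ is a finite combination of characters. Up to exponentially small terms, $\Theta\to c_0=\chi(0)$ as $\ell\to\infty$. By Poisson resummation, $\Theta\to c_1/\ell^2$ as $\ell\to0$, for some constant $c_1$. Splitting the Mellin transform at $\ell=1$ gives
\begin{equation}\label{mellin}
\frac{\Gamma(z)}{\pi^z}\sum_{\nu\ne0}\frac{\chi(\nu)}{h(\nu)^z}
=\int_1^\infty\ell^{z-1}(\Theta-c_0)\,d\ell+\int_0^1\ell^{z-1}\Big(\Theta-\frac{c_1}{\ell^2}\Big)d\ell-\frac{c_0}z+\frac{c_1}{z-2}.
\end{equation}
The right side continues the sum to $z=1$, where it is regular. We call the value of the sum there $Z[\Theta]$, and extend $Z$ linearly to sums of such series. It follows from \eqref{mellin} that
\begin{equation}\label{cut}
\pi\int_{1/\Lambda}^\Lambda\Theta\,d\ell=Z[\Theta]+\pi(c_0+c_1)\Lambda+o(1)\qquad(\Lambda\to\infty).
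\end{equation}

Formula \eqref{cut} is invariant under $\Theta(\ell)\to\ell^{-2}\Theta(1/\ell)$. Each $Q_L$ has determinant one and is equivalent to its inverse. So Poisson resummation and homogeneity give
\begin{equation}\label{sym}
\cZ(A,B)=\frac1{AB}\,\cZ\Big(\frac1A,\frac1B\Big)=\cZ(B,A).
\end{equation}

For the asymptotics, let $\chi=\chi_J(n)\chi_K(n')$ and $A\gg B$. In the variable $y=B\ell$ the series is a product $\Theta_J(Ay/B)\,\Theta_K(y)$. On the interval $B/A<y<1$ the first factor is $\chi_J(0)+O(e^{-\gamma Ay/B})$, and the second is $\langle\chi_K\rangle/y+O(e^{-\gamma/y})$, for some $\gamma>0$. The leading term integrates to a logarithm, and the error terms have bounded integrals. After the subtractions in \eqref{cut}, the regions $y>1$ and $y<B/A$ are also bounded; for the latter, use the variable $Ay/B$. Hence
\begin{equation}\label{log}
\cZ_\chi(A,B)=\frac\pi B\Big[\chi_J(0)\,\langle\chi_K\rangle\log\frac AB+O(1)\Big].
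\end{equation}
For $B\gg A$ the roles of the two tori are exchanged.

Finally, Jacobi's four-square theorem gives
\[
\sum_{k\in\Z^4\setminus0}\frac1{(k^2)^z}=8(1-4^{1-z})\zeta(z)\zeta(z-1),\qquad
\sum_{k\in\Z^4\setminus0}\frac{(-1)^{k^2}}{(k^2)^z}=-8(1-2^{1-z})(1-2^{2-z})\zeta(z)\zeta(z-1).
\]
At $z=1$ these become
\begin{equation}\label{jacobi}
\sum_{k\ne0}\frac1{k^2}=-8\log2,\qquad\sum_{k\ne0}\frac{(-1)^{k^2}}{k^2}=-4\log2 .
\end{equation}

\end{document}
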